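\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\geol{\mathsf{Geo}}
\newcommand\ngeol{\mathsf{NearGeo}}
\newcommand\sphl{\mathsf{SL}}
\newcommand\geocl{\mathsf{ConjGeo}}
\newcommand\sphcl{\mathsf{ConjSL}}
\newcommand\mincl{\mathsf{ConjMinLenSL}}
\newcommand\pow{\mathsf{Pow}}
\newcommand\pre{\mathrm{pre}}

\begin{document}

\title[Regular conjugacy languages]{Regular conjugacy languages in Coxeter, Artin, Garside and virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conjugacy geodesics form a regular language in every Coxeter group, every Artin group of large type and every Garside group, over the usual generators. We also prove that every virtually abelian group has a generating set with a regular shortlex conjugacy language. An example shows that a regular language of geodesics does not force the conjugacy geodesics to be regular, or even context-free.
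\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In many groups a finite state automaton can decide whether a word is a shortest representative of its element. This paper concerns the corresponding problem for conjugacy classes. Ciobanu, Hermiller, Holt and Rees \cite{CHHR} solved it for several families of groups with regular geodesics. We settle the cases that remain among those families, and show that there is no theorem covering all groups with regular geodesics.

We begin with notation, which follows \cite{CHHR}. Let $G$ be a group with a finite inverse-closed generating set $X$. A word $w\in X^*$ has length $l(w)$ and represents the element $\pi(w)$, and $\pre_i(w)$ is its prefix of length $\min\{i,l(w)\}$. The empty word is $\varepsilon$. For $g\in G$ we write $|g|$ for the word length of $g$ and $|g|_c$ for the least length of a conjugate of $g$, and we put $d(x,y):=|x^{-1}y|$. The languages of \emph{geodesics} and \emph{conjugacy geodesics} are
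\begin{align*}
\geol(G,X)&:=\{w\in X^*\mid l(w)=|\pi(w)|\},\\
\geocl(G,X)&:=\{w\in X^*\mid l(w)=|\pi(w)|_c\}.
\end{align*}
An ordering of $X$ induces the shortlex ordering $<_{sl}$ of $X^*$. Let $y_g$ be the least word representing $g$, and let $z_g$ be the least word representing a conjugate of $g$. These give three more languages:
\begin{align*}
\sphl(G,X)&:=\{y_g\mid g\in G\},\\
\mincl(G,X)&:=\sphl(G,X)\cap\geocl(G,X),\\
\sphcl(G,X)&:=\{z_g\mid g\in G\}.
\end{align*}
The pair $(G,X)$ has the \emph{falsification by fellow traveler property} (FFTP) if there is a constant $k$ such that every non-geodesic word $w$ admits a shorter word $w'$ with $\pi(w')=\pi(w)$ and $d(\pi(\pre_i(w)),\pi(\pre_i(w')))\le k$ for all $i$. This property implies that $\geol$ is regular \cite[Prop.~4.1]{NS95}.

The language $\geocl$ was introduced by Ciobanu and Hermiller \cite{CH}, who showed that graph products preserve the simultaneous regularity of $\geol$ and $\geocl$. This covers right-angled Artin and Coxeter groups. In \cite{CHHR}, $\geocl$ is proved to be regular for word hyperbolic groups and, over suitable generators, for virtually abelian groups, Artin groups of \emph{extra-large} type and \emph{homogeneous} Garside groups. Later results treat relatively hyperbolic groups \cite{AC16}, certain finite extensions of graph products \cite{Crowe}, and dihedral Artin groups over other generators \cite{CC}. Of the families with regular geodesics listed in \cite{CHHR}, this leaves Coxeter groups, Artin groups of large type and general Garside groups.

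The language $\sphcl$ is regular far less often. It is regular for virtually cyclic groups over all generating sets \cite[Thm.~4.2]{CHHR}, but never for acylindrically hyperbolic groups \cite{AC17}. For virtually abelian groups its growth series is always rational, by a theorem of Evetts \cite{Evetts}, although the language itself need not be regular \cite[Prop.~5.1]{CHHR}. For recent work on the growth of this language see \cite{CG,DY}.

Section~\ref{sec:powers} contains two simple facts about powers. In Section~\ref{sec:families} we prove that $\geocl$ and $\mincl$ are regular in all three remaining families. For Coxeter groups (Theorem~\ref{thm:coxeter}), we recognize a conjugacy geodesic from the walls that its powers cross more than once. For Artin groups of large type, Theorem~\ref{thm:artin} gives a stronger statement: a word is a conjugacy geodesic if and only if all of its powers are geodesic. In particular, stable word lengths in these groups are integers. For Garside groups (Theorem~\ref{thm:garside}), a short lattice argument removes the homogeneity hypothesis. In each family it follows that the elements of minimal length in their conjugacy classes have a rational growth series.

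Section~\ref{sec:vab} is about $\sphcl$. Theorem~\ref{thm:vab} shows that it is regular for every virtually abelian group, over a suitable ordered generating set. By the example from \cite{CHHR} mentioned above, the generating set cannot be arbitrary.

These results suggest that regularity of $\geol$, or at least the FFTP, might always imply regularity of $\geocl$. Section~\ref{sec:example} disproves this. The reverse implication fails by \cite[Prop.~5.2]{CHHR}, so the two regularity properties are independent. Table~\ref{table} compares our results with those of \cite{CHHR}.

\begin{table}[ht]
\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
Result & Group & Conclusion & Case in \cite{CHHR}\\
\hline\hline
Thm.~\ref{thm:coxeter} & Coxeter & $\geocl$ reg. & right-angled or hyperbolic\\ \hline
Thm.~\ref{thm:artin} & large type Artin & $\geocl$ reg. & extra-large type or dihedral\\ \hline
Thm.~\ref{thm:garside} & Garside & $\geocl$ reg. & homogeneous\\ \hline
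Thm.~\ref{thm:vab} & virtually abelian & $\sphcl$ reg., some $X$ & virtually cyclic, all $X$\\ \hline
Thm.~\ref{thm:example} & $F_2\times F_2\times\Z/2\Z$ & FFTP, $\geocl$ not reg. & --\\ \hline
\end{tabular}
\medskip
\caption{The results of Sections~\ref{sec:families}--\ref{sec:example}}\label{table}
\end{table}

We do not know whether the description of $\geocl$ in Theorem~\ref{thm:artin} holds for the wider class of Artin groups studied in \cite{BCHMR}. Nor do we know whether regularity of $\geol$ forces $\geocl$ to be recursive.

\section{Conjugacy geodesics and their powers}\label{sec:powers}

For $L\subseteq X^*$, put $\pow(L):=\{w\mid w^n\in L\text{ for all }n\ge1\}$. The following fact is standard.

\begin{lemma}\label{lem:pow}
If $L$ is regular, then so is $\pow(L)$.
\end{lemma}

\begin{proof}
Write $L=\phi^{-1}(A)$, where $\phi$ is a homomorphism from $X^*$ to a finite monoid. Then $\pow(L)$ is the preimage of the set of elements all of whose positive powers lie in $A$.
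\end{proof}

The \emph{stable length} of $g\in G$ is $|g|_\infty:=\lim_{n\to\infty}|g^n|/n$.

\begin{lemma}\label{lem:stable}
Let $g\in G$, and let $d'$ be a pseudometric on $G$ that is invariant under left multiplication by $g$, with $d-d'$ bounded. Then $d'(y,g^ny)\ge n|g|_\infty$ for all $y\in G$ and $n\ge1$. In particular, $|g|_c\ge|g|_\infty$ and $\pow(\geol)\subseteq\geocl$.
\end{lemma}

\begin{proof}
We have $k\,d'(y,g^ny)\ge d'(y,g^{kn}y)=|g^{kn}|+O(1)$. Divide by $k$ and let $k\to\infty$. Taking $d'=d$ and $n=1$ gives $|g|_c\ge|g|_\infty$. If all powers of $w$ are geodesic, then $l(w)=|\pi(w)|_\infty\le|\pi(w)|_c$.
\end{proof}

\section{Families with regular conjugacy geodesic languages}\label{sec:families}

\subsection{Coxeter groups}

Let $(W,X)$ be a Coxeter system with $X$ finite; we use \cite{Davis} as a general reference. Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the set of roots in the geometric representation, with simple roots $\alpha_s$ for $s\in X$ and invariant form $\langle\,,\rangle$. A root $\alpha$ determines the half-space
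\[W_\alpha:=\{y\in W\mid y^{-1}\alpha\in\Phi^+\},\]
and $gW_\alpha=W_{g\alpha}$. A \emph{wall} is a pair $\pm\alpha$, and it separates $W_\alpha$ from $W_{-\alpha}$. The edge from $y$ to $ys$ in the Cayley graph crosses only the wall $\pm y\alpha_s$, and $d(x,y)$ is the number of walls separating $x$ from $y$.

We regard a set $U=-U$ of roots as a set of walls. Let $d_U(x,y)$ and $d^U(x,y)$ be the numbers of walls inside and outside $U$, respectively, that separate $x$ from $y$. Thus $d=d_U+d^U$. If $U$ is finite and $gU=U$, then Lemma~\ref{lem:stable} applies to $d^U$.

A wall $H'$ \emph{shields} a different wall $H$ from a vertex $y$ if every vertex separated from $y$ by $H$ is also separated from $y$ by $H'$. Passing to complementary half-spaces gives the following.
\begin{itemize}
\item[($*$)] If $H'$ shields $H$ from $y$, and $H$ separates $y$ from $y'$, then $H$ shields $H'$ from $y'$.
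\end{itemize}
We say that $H$ is \emph{near} $y$ if no wall shields it from $y$. Let $\Sigma$ be the set of roots whose walls are near $1$, so that $\pm\alpha$ is near $y$ exactly when $y^{-1}\alpha\in\Sigma$. The positive roots in $\Sigma$ are those that dominate no other positive root, and they include the simple roots. Brink and Howlett \cite{BrH} proved that $\Sigma$ is finite. It is a consequence of their work that $\geol(W,X)$ and $\sphl(W,X)$ are regular.

Our first lemma splits the conjugacy length into a stable part and a finite part. The use of axes to find short conjugates, and of a generic fixed vector to choose a chamber, comes from the work of He and Nie \cite{HN} and Marquis \cite{Mar14,Mar21} on minimal length elements.

\begin{lemma}\label{lem:axis}
For each $g\in W$ there is a finite set $U$ of walls, with $gU=U$, such that:
\begin{itemize}
\item[(i)] no wall in $U$ shields another wall in $U$ from any vertex;
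\item[(ii)] for each $y\in W$, every wall in $U$ separates $y$ from $g^ny$ for some $n>0$ and for some $n<0$;
\item[(iii)] for each $y\in W$ there is $x\in W$ with $d(x,gx)=|g|_\infty+d_U(y,gy)$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $W$ acts properly and cocompactly on its Davis complex, a complete CAT(0) space with vertex set $W$. Each wall is realized as the fixed set of its reflection, whose complement has two components, containing the two half-spaces. For any point $p$, the reflections fixing $p$ generate a finite parabolic subgroup, and some vertex lies on the same side as $p$ of every wall not containing $p$. A geodesic line that is not contained in a wall meets it in at most one point \cite[Lemma~3.4]{Noskov}.

The element $g$ fixes a point or translates a geodesic line \cite[Chap.~II.6]{BH}. In the first case let $p$ be a fixed point. In the second, choose $p$ on the line so that every wall through $p$ contains the whole line; this excludes only countably many points. Let $\Psi$ be the set of roots of the walls through $p$, and let $P$ be the finite parabolic subgroup generated by their reflections. In both cases $g\Psi=\Psi$, and the sequence $(g^np)_{n\in\Z}$ avoids each wall outside $\Psi$ and changes sides of it at most once.

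Choose a vertex $x_0$ on the same side as $p$ of every wall outside $\Psi$. All $x\in Px_0$ have this property. For such $x$ it follows that $d^\Psi(x,g^nx)=n\,d^\Psi(x,gx)$ for $n\ge1$, and hence
\begin{equation}\label{eq:axis}
d^\Psi(x,gx)=|g|_\infty\qquad(x\in Px_0).
\end{equation}

The span $E$ of $\Psi$ is a Euclidean space on which $P$ acts as a finite reflection group, and $g$ acts as an isometry of finite order $k$. Let $f$ be the linear functional equal to $1$ on every simple root. For $y\in W$ define $\eta_y\in E$ by $\langle\eta_y,\alpha\rangle=f(y^{-1}\alpha)$ for $\alpha\in E$. For $\alpha\in\Psi$ this number is nonzero, and it is positive exactly when $y\in W_\alpha$. Also $\eta_{hy}=h\eta_y$ for $h\in\langle P,g\rangle$. Since $P$ is transitive on the open chambers of $E$, each chamber contains $\eta_x$ for some $x\in Px_0$. So any two walls in $\Psi$ divide $W$ into four nonempty parts, and neither shields the other.

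Let $F$ be the fixed space of $g$ in $E$, and put $U:=\Psi\cap F^\perp$. Then $gU=U$ and (i) holds. For $\alpha\in U$, the vector $\sum_{n=0}^{k-1}g^{-n}\alpha$ lies in $F\cap F^\perp=0$. The periodic sequence of roots $y^{-1}g^{-n}\alpha$ therefore takes both signs, which proves (ii).

For (iii), choose $\xi\in F$ orthogonal to no root in $\Psi\setminus U$. Take a small $\epsilon>0$, and choose $x\in Px_0$ with $\eta_x$ in the chamber of $\xi+\epsilon\eta_y$. Then $\eta_{gx}$ is in the chamber of $\xi+\epsilon\eta_{gy}$. Hence no wall in $\Psi\setminus U$ separates $x$ from $gx$, and a wall in $U$ does so exactly when it separates $y$ from $gy$. Now (iii) follows from \eqref{eq:axis}.
\end{proof}

By the \emph{path} of a word we mean the path with that label starting at $1$. The next proposition shows that, for a conjugacy geodesic, there are only finitely many possibilities for $U$.

\begin{proposition}\label{prop:coxeter}
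Let $w\in\geol(W,X)$ and $g=\pi(w)$. Then $w\in\geocl(W,X)$ if and only if there is a set of walls $U\subseteq\Sigma$ such that:
\begin{enumerate}
\item $gU=U$, and every wall in $U$ is near every vertex of the path of $w$;
\item for all $n\ge1$, the path of $w^n$ crosses each wall outside $U$ at most once;
\item $d_U(1,g)\le d_U(y,gy)$ for all $y\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $U$ exists. By (1) and (2), $d^U(1,g^n)=n\,d^U(1,g)$ for all $n\ge1$, so $d^U(1,g)=|g|_\infty$. For any $y\in W$, Lemma~\ref{lem:stable} and (3) give
\[|y^{-1}gy|=d^U(y,gy)+d_U(y,gy)\ge d^U(1,g)+d_U(1,g)=l(w).\]

Conversely, let $w\in\geocl$ and take $U$ from Lemma~\ref{lem:axis}. For every $y\in W$,
\[|g|_\infty+d_U(1,g)\le d^U(1,g)+d_U(1,g)=|g|_c\le|g|_\infty+d_U(y,gy).\]
This proves (3), and the case $y=1$ gives $d^U(1,g)=|g|_\infty$. Since $w$ is geodesic, the path of $w^n$ makes exactly $n|g|_\infty$ crossings of walls outside $U$. By Lemma~\ref{lem:stable}, at least that many distinct walls outside $U$ separate its endpoints. So (2) holds.

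It follows that the bi-infinite path $\gamma$ through the vertices $g^n$, labeled $\cdots www\cdots$, crosses each wall outside $U$ at most once. Suppose that a wall $H'$ shields a wall $H$ in $U$ from a vertex $y$ of $\gamma$. By (ii), $H$ separates $y$ from an earlier and from a later vertex of $\gamma$, and so $H'$ does too. Then $H'$ is crossed twice, so it lies in $U$, contrary to (i). This proves (1), and in particular $U\subseteq\Sigma$.
\end{proof}

\begin{theorem}\label{thm:coxeter}
For every Coxeter system $(W,X)$ with $X$ finite, $\geocl(W,X)$ is regular. So is $\mincl(W,X)$, for every ordering of $X$.
\end{theorem}

\begin{proof}
For a word $u$, define a partial map $\rho_u$ from $\Sigma$ to itself. Put $\rho_u(\alpha):=\pi(u)^{-1}\alpha$ if $\pi(u')^{-1}\alpha\in\Sigma$ for every prefix $u'$ of $u$, and leave it undefined otherwise. We have $\rho_{uv}=\rho_v\circ\rho_u$. As $\Sigma$ is finite, any condition on $u$ that depends only on $\rho_u$ defines a regular language.

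Fix a set of walls $U\subseteq\Sigma$. It suffices to show that the words satisfying conditions (1)--(3) of Proposition~\ref{prop:coxeter} form a regular language. Condition (1) says that $\rho_w$ is defined on $U$ and permutes it. Assume this from now on; then the walls in $U$ are near every vertex of the path of every $w^n$. The number $d_U(y,gy)$ counts the walls $\pm\alpha$ in $U$ for which $y$ lies in exactly one of $W_\alpha$ and $W_{\rho_w(\alpha)}$. So (3) also depends only on $\rho_w$.

Let $K$ be the set of words $u_1su_2s'u_3$, with $s,s'\in X$, such that
\[\alpha_s\notin\rho_{u_1}(U)\quad\text{and}\quad\rho_{u_2}(\alpha_s)=\pm\alpha_{s'}.\]
It is a finite union of products of regular languages. We claim that (2) holds exactly when $w\in\pow(X^*\setminus K)$; Lemma~\ref{lem:pow} then shows that $\geocl$ is regular.

If $w^n\in K$, then the letters $s$ and $s'$ both cross the wall $\pm\pi(u_1)\alpha_s$, which is outside $U$. So (2) fails.

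Conversely, suppose that the path of $w^n$ crosses some wall outside $U$ twice. Among all such pairs of crossings choose a closest pair. Let $H$ be its wall, and write $w^n=u_1su_2s'u_3$ accordingly. Let $y$ be a vertex of the subpath labeled $u_2$, and put $y':=\pi(u_1)$ and $y'':=\pi(u_1su_2s')$. Then $H$ separates $y$ from both $y'$ and $y''$. If a wall $H'$ shielded $H$ from $y$, it would be crossed twice within $u_2$, and so would lie in $U$. But then $H'$ would be near $y'$, contradicting ($*$). Hence $H$ is near every such $y$. This means that $\rho_{u_2}(\alpha_s)$ is defined, and so $w^n\in K$.

Finally, $\mincl=\geocl\cap\sphl$ is regular because $\sphl$ is.
\end{proof}

\subsection{Artin groups of large type}

Let $G$ be an Artin group of large type, and let $X$ consist of its standard generators and their inverses. Thus each pair of distinct generators $a,b$ has a label $m=m_{ab}\in\{3,4,\ldots,\infty\}$, and for finite $m$ there is a defining relation equating the two alternating words in $a,b$ of length $m$. The letters $a$ and $a^{-1}$ have \emph{name} $a$, and are \emph{positive} and \emph{negative}, respectively. A \emph{syllable} of a freely reduced word is a maximal subword whose letters have the same name.

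Let $D(a,b)$ be the Artin group on $a,b$ alone. For a freely reduced word $u$ over $\{a,b\}^{\pm1}$, let $p(u)$ be the greatest length, capped at $m$, of a positive alternating subword. Define $n(u)$ likewise for negative alternating subwords. By \cite[Prop.~4.3]{MM},
\begin{equation}\label{eq:MM}
u\text{ is geodesic in }D(a,b)\iff p(u)+n(u)\le m.
\end{equation}

We need the rewriting moves of Holt and Rees \cite[Section~2]{HR}. A word $u$ as above is \emph{critical} if $p(u)+n(u)=m<\infty$ and one of the following holds.
\begin{itemize}
\item All letters of $u$ have the same sign, and $u$ has exactly one alternating subword of length $m$, which is a prefix or a suffix.
\item $u=P\xi N$ or $u=N\xi P$, where $P$ is positive alternating of length $p(u)\ge1$, and $N$ is negative alternating of length $n(u)\ge1$.
\end{itemize}
A critical word has at least $m\ge3$ syllables. There is an involution $\tau$ of the set of critical words over $\{a,b\}^{\pm1}$ with these properties.
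\begin{itemize}
\item[(T1)] $u$ and $\tau(u)$ have the same length and are equal in $D(a,b)$.
\item[(T2)] Their first letters have different names, and so do their last letters.
\item[(T3)] The last letter of $\tau(u)$ has the sign of the first letter of $u$. If $u=P\xi N$, then $\tau(u)$ begins with a negative alternating word of length $n(u)$.
\item[(T4)] If $v$ is geodesic in $D(a,b)$, $z\in\{a,b\}^{\pm1}$, and $vz^{-1}$ is freely reduced but not geodesic, then $v$ has a critical suffix $u$ such that $\tau(u)$ ends in $z$.
\end{itemize}
A \emph{$\tau$-move} replaces a critical subword $u$ by $\tau(u)$. We also use the following results about $G$, from \cite[Thms.~3.2, 4.1 and Prop.~4.5]{HR}.
\begin{itemize}
\item[(H1)] $\geol(G,X)$ and $\sphl(G,X)$ are regular. Every geodesic can be brought to shortlex normal form by $\tau$-moves, so any two geodesics for the same element are related by $\tau$-moves.
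\item[(H2)] Suppose that two geodesics for $g$ end in distinct letters $z$ and $z'$. Then $z$ and $z'$ have different names, and every geodesic for $g$ ends in one of them. The maximal $2$-generator suffix of each such geodesic involves these two names.
\end{itemize}

A \emph{chain} is a word $u_1v_2\cdots v_k$, with $k\ge1$, such that $u_1$ and the words $u_i:=z_{i-1}v_i$ for $2\le i\le k$ are critical, where $z_i$ denotes the last letter of $\tau(u_i)$. Its \emph{output} is $z_k$. Applying the moves in turn changes the chain into a word of the same length that ends in $z_k$. These are the rightward critical sequences of \cite{HR}. The next lemma is known (see \cite{BCHMR} for a more general theory), but we include its deduction from the facts above.

\begin{lemma}\label{lem:chain}
Let $v$ be a geodesic, and suppose that some geodesic for $\pi(v)$ ends in a letter $z$ other than the last letter of $v$. Then some suffix of $v$ is a chain with output $z$.
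\end{lemma}

\begin{proof}
Let $a,b$ be the names of $z$ and of the last letter of $v$; they differ by (H2). Write any geodesic for $\pi(v)$ as $hB$, where $B$ is its longest suffix over $\{a,b\}^{\pm1}$. Call it \emph{good} if there is $z'\in\{a,b\}^{\pm1}\cup\{\varepsilon\}$ such that some geodesic for $\pi(h)$ ends in $z'$, and $z'Bz^{-1}$ is not geodesic in $D(a,b)$. A geodesic ending in $z$ is good.

We check that $\tau$-moves preserve goodness. This is clear unless the critical word contains the last letter of $h$, with name $c$ say, and also involves $a$ or $b$. In that case, by (T2), the two geodesics have the forms $hB$ and $\tilde h(x^eB)$ in some order. Here $x\in\{a,b\}^{\pm1}$, $e\ge1$, $\pi(h)=\pi(\tilde hx^e)$, and both $h$ and $\tilde h$ end in letters named $c$. Applying (H2) to $\pi(h)$ shows that for either word the only candidates for $z'$ are $\varepsilon$ and $x$. For $hB$ the candidate $x$ is available. By \eqref{eq:MM}, whether $x^fBz^{-1}$ is geodesic in $D(a,b)$ does not depend on $f\ge1$. So each of the two words is good exactly when $xBz^{-1}$ is not geodesic.

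By (H1), $v=hB$ is therefore good. By (T4), $z'B$ has a critical suffix $u$ such that $\tau(u)$ ends in $z$. If $u$ is a suffix of $B$, it is the required chain. Otherwise $u=z'B$ with $z'\ne\varepsilon$. By induction on length, some suffix of $h$ is a chain with output $z'$, and we append $B$ to it.
\end{proof}

\begin{theorem}\label{thm:artin}
Let $G$ be an Artin group of large type with standard generating set $X$. Then
\[\geocl(G,X)=\pow(\geol(G,X)).\]
Consequently $\geocl(G,X)$ is regular, $\mincl(G,X)$ is regular for every ordering of $X$, and $|g|_c=|g|_\infty$ for all $g\in G$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:pow} and~\ref{lem:stable} and (H1), we need only show that every power of a conjugacy geodesic is geodesic. Suppose not. Among all pairs consisting of a conjugacy geodesic $w$ and a non-geodesic subword $v$ of a power of $w$, choose one with $l(v)$ least.

Cyclic permutations of $w$ are conjugacy geodesics. So $v$ is freely reduced, $l(v)>l(w)$, and we may assume that $v$ is a prefix of a power of $w$. After applying the automorphism that inverts every generator, if necessary, we may assume that its first letter is positive.

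Write $v=v_0y$ with $y\in X$. The word $v_0$ is geodesic. Since the relators have even length, $|\pi(v)|=l(v_0)-1$, so some geodesic for $\pi(v_0)$ ends in $y^{-1}$. By Lemma~\ref{lem:chain}, a suffix of $v_0$ is a chain with output $y^{-1}$. This suffix followed by $y$ is not geodesic, so minimality gives
\[v=u_1v_2\cdots v_ky,\qquad z_k=y^{-1},\]
in the notation for chains. By (T3), every $z_i$ is positive, and so $y$ is negative. Let $a,b$ be the names occurring in $u_1$, and put $m:=m_{ab}$.

We claim that $w$ involves a third generator. If not, all the moves take place in $D(a,b)$, so $p(v)+n(v)>m$ by \eqref{eq:MM}. As $w$ has letters of both signs, some cyclic permutation $w'$ of $w$ begins with a positive letter and ends with a negative one. Then $p(w')\ge p(v)$ and $n(w')\ge n(v)$, so $w'$ is not geodesic. This contradiction proves the claim.

It follows that $w=u_1r$ for some word $r$. The word $\tilde w:=\tau(u_1)r$ is also a conjugacy geodesic. We shall find a non-geodesic subword of a power of $\tilde w$ that is shorter than $v$. Write $v=w^jv'$, where $j\ge1$ and $v'$ is a nonempty prefix of $w$.

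Suppose first that $v'=u_1r'$ for some word $r'$. The word
\[z_1v_2\cdots v_ky=z_1rw^{j-1}u_1r'\]
is not geodesic and is shorter than $v$. It has the same length and value as $z_1r\tilde w^{j-1}\tau(u_1)r'$, which is a subword of $\tilde w^{j+1}$. This contradicts minimality.

So $v'$ is a proper prefix of $u_1$. It begins with a positive letter and ends with $y$, so it involves both $a$ and $b$, and $u_1$ has the form $P\xi N$. Put $p:=l(P)$ and $q:=l(N)$, so that $p+q=m$. Let $N'$ be the negative alternating prefix of $\tau(u_1)$ of length $q$.

Let $B=B'v'$ be the longest suffix of $v$ over $\{a,b\}^{\pm1}$. The word $B'u_1$ is a subword of a power of $w$ and omits a generator that occurs in $w$. It is therefore shorter than $w$, and so is geodesic. Since it contains $P$ and $N$, \eqref{eq:MM} gives
\begin{equation}\label{eq:block}
p(B'u_1)=p,\qquad n(B'u_1)=q.
\end{equation}

The letter of $v$ preceding $B$ has a name $c\notin\{a,b\}$, and lies in $v_i$ for some $i\ge2$. We have $i<k$, since otherwise the $2$-generator word $u_ky$ would involve $a$, $b$ and $c$. The words $v_{i+1},\ldots,v_k$ lie in $B$ and each has at least two syllables. Hence $u_{i+1},\ldots,u_k$ are words over $\{a,b\}^{\pm1}$, and in particular $z_i\in\{a,b\}$. By (T2), the last letter of $u_i$ is then named $c$. Thus $B=v_{i+1}\cdots v_ky$.

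The word $z_iB$ is freely reduced, and the moves on $u_{i+1},\ldots,u_k$ show that it is not geodesic in $D(a,b)$. Now $z_i$ is positive and $B$ is a prefix of $B'u_1$. So \eqref{eq:MM} and \eqref{eq:block} force $z_iB$ to begin with a positive alternating word of length $p+1$. We deduce that $z_iB'N'$ is not geodesic, by considering three cases.
\begin{itemize}
\item If $l(B')\ge p$, then $z_iB'N'$ contains a positive alternating word of length $p+1$ and a negative one of length $q$. It is either not freely reduced or fails the test in \eqref{eq:MM}.
\item If $B'$ is empty, then $z_i$ is not the first letter of $P$. By (T2), $N'$ begins with $z_i^{-1}$.
\item If $0<l(B')<p$, then $B'P$ is positive alternating of length greater than $p$. This is excluded by \eqref{eq:block}.
\end{itemize}

The moves on $u_2,\ldots,u_i$ change the word
\[z_1rw^{j-1}N'=z_1v_2\cdots v_iB'N'\]
into a word of the same length ending in $z_iB'N'$. So it is not geodesic. Neither, therefore, is $z_1r\tilde w^{j-1}N'$, which is a subword of $\tilde w^{j+1}$. Since $q+1\le l(u_1)$, its length is at most $j\,l(w)<l(v)$. This again contradicts minimality.
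\end{proof}

\subsection{Garside groups}

Let $G$ be a Garside group with monoid $G^+$ and Garside element $\Delta$; see \cite{DP,CM}. Let $S$ be the finite set of nontrivial divisors of $\Delta$, and put $X:=S\cup S^{-1}$. Write $x\preceq y$ if $x^{-1}y\in G^+$. This is a lattice order on $G$ with finite intervals. It is preserved by left multiplication, and by right multiplication by $\Delta^{\pm1}$. Let $\inf(g)$ be the greatest $p$ with $\Delta^p\preceq g$, and $\sup(g)$ the least $q$ with $g\preceq\Delta^q$. Then $\inf(g^{-1})=-\sup(g)$ and
\begin{equation}\label{eq:garside}
|g|=\max\{\sup(g),0\}+\max\{-\inf(g),0\}.
\end{equation}

Homogeneity is used in \cite{CHHR} only to bound the length of a shortening conjugator, by means of the bound on cyclings due to Birman, Ko and Lee \cite{BKL}; see also the account in \cite{BGG}. We recast that idea in terms of the lattice alone.

\begin{proposition}\label{prop:garside}
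If $g\in G$ and $|g|>|g|_c$, then $|h^{-1}gh|<|g|$ for some $h$ with $|h|\le|S|$.
\end{proposition}

\begin{proof}
Put $K:=|S|$. By \eqref{eq:garside}, after replacing $g$ by $g^{-1}$ if necessary, we have $p:=\inf(g)<0$ and $\inf(x^{-1}gx)>p$ for some $x\in G$. The map $F(y):=g^{-1}y\Delta^{p+1}$ is a lattice automorphism. It commutes with left multiplication by $g$ and with right multiplication by $\Delta$, and
\[F(y)\preceq y\iff\inf(y^{-1}gy)>p.\]
Multiplying $x$ on the right by a power of $\Delta$, we may assume that $1\preceq x$.

Put $h_n:=1\vee F(1)\vee\cdots\vee F^n(1)$, so that $h_{n+1}=1\vee F(h_n)$. This increasing sequence is bounded above by $x$. It therefore stabilizes at an element $h$, and $F(h)\preceq h$.

We claim that $h=h_K$. The elements $t_n:=h_n\vee h\Delta^{-1}$ increase to $h$ within the interval $[h\Delta^{-1},h]$, which has $K+1$ elements. Since $F(h\Delta^{-1})\preceq h\Delta^{-1}$, we have
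\[t_{n+1}=1\vee F(t_n)\vee h\Delta^{-1}.\]
So the sequence is constant from its first repetition, and $t_K=h$. If $h_K\ne h$, then $h_K\preceq hs^{-1}$ for some $s\in S$. As $h\Delta^{-1}\preceq hs^{-1}$ too, this gives $t_K\preceq hs^{-1}$, a contradiction. The claim follows.

Since $F(1)\preceq\Delta$, we have $F^n(1)\preceq\Delta^n$. Hence $1\preceq h\preceq\Delta^K$ and $|h|\le K$. Finally, put $q:=\sup(g)$. The set of $y$ with $gy\preceq y\Delta^q$ contains $1$ and is closed under $F$ and under joins, so it contains $h$. Thus $\sup(h^{-1}gh)\le q$ and $\inf(h^{-1}gh)>p$, and \eqref{eq:garside} completes the proof.
\end{proof}

\begin{theorem}\label{thm:garside}
For every Garside group $G$, with $X$ as above, $\geocl(G,X)$ is regular. So is $\mincl(G,X)$, for a suitable ordering of $X$.
\end{theorem}

\begin{proof}
The pair $(G,X)$ has the FFTP \cite{Holt}. So, by \cite[Prop.~3.6]{CHHR}, each language $\ngeol_k:=\{w\mid|\pi(w)|\ge l(w)-k\}$ is regular. By Proposition~\ref{prop:garside},
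\[\geocl=\bigcap_{l(u)\le|S|}\{w\mid u^{-1}wu\in\ngeol_{2l(u)}\},\]
which is regular. By \cite[Prop.~3.13]{CHHR}, $\sphl$ is regular for a suitable ordering, and the second assertion follows.
\end{proof}

\section{Shortlex conjugacy languages of virtually abelian groups}\label{sec:vab}

The proof of \cite[Thm.~4.2]{CHHR} uses biautomaticity to compare an element with its conjugates by a fixed finite set. To do this in higher rank, we need generators with two properties. The shortlex normal forms should be biautomatic, and the shortest elements of any class should be related by bounded conjugators. The vertices of the following polytope provide both. The connection between invariant ordered triangulations and biautomatic structures goes back to Neumann and Shapiro \cite{NS92}.

\begin{lemma}\label{lem:polytope}
Let $\Gamma\le\mathrm{GL}_r(\Z)$ be finite, with $r\ge1$ and $-1\in\Gamma$. There is a $\Gamma$-invariant simplicial polytope in $\R^r$, with integer vertices and with $0$ in its interior, whose vertices have a $\Gamma$-invariant coloring in which the vertices of each facet have distinct colors.
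\end{lemma}

\begin{proof}
Let $\Pi_0$ be the convex hull of the orbits of a basis of $\Z^r$. For $k=r-1,\ldots,1$ in turn, adjoin the points $(1+\epsilon_k)b$, where $b$ runs over the barycenters of the $k$-faces of $\Pi_0$, and take the convex hull. At stage $k$, no facet of the current polytope contains two of these faces. So for a sufficiently small rational $\epsilon_k>0$, the effect on the boundary is a stellar subdivision at each of them (see \cite{ES}). The final boundary is combinatorially the barycentric subdivision of $\partial\Pi_0$. Color each vertex by the dimension of the corresponding face of $\Pi_0$, and dilate to clear denominators.
\end{proof}

\begin{theorem}\label{thm:vab}
Every finitely generated virtually abelian group $G$ has an ordered generating set $X$ for which $\sphl(G,X)$, $\mincl(G,X)$ and $\sphcl(G,X)$ are all regular.
\end{theorem}

\begin{proof}
We may assume that $G$ is infinite. Let $N\cong\Z^r$ be a normal subgroup of finite index, viewed as a lattice in $\R^r$. Conjugation gives a linear action $g\cdot x$ of $G$ on $\R^r$, with finite image. Fix a transversal $T\ni1$ for $N$, and write each $g\in G$ as $\nu(g)t$ with $\nu(g)\in N$ and $t\in T$. Then $\nu(gh)=\nu(g)+g\cdot\nu(h)+O(1)$.

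Apply Lemma~\ref{lem:polytope} to the group generated by the image of $G$ and $-1$. Let $V\subset N$ be the vertex set of the polytope, and let $\|\cdot\|$ be the norm whose unit ball is the polytope. Fix a finite inverse-closed generating set $Z$ of $G$. After a further dilation, $V\cap Z=\emptyset$ and $\|\nu(tz)\|\le1/2$ for all $t\in T$ and $z\in Z$. Put $X:=V\cup Z$. Order $X$ so that $V$ comes first and is listed in order of increasing color.

\smallskip
\emph{Normal forms.}
Each $x\in\R^r$ has a unique expression $\sum_{v\in V}\lambda_v(x)v$ with nonnegative coefficients supported on a facet. The functions $\lambda_v$ are continuous and piecewise linear, their sum is $\|x\|$, and $\lambda_{g\cdot v}(g\cdot x)=\lambda_v(x)$. Rounding the coefficients down shows that $|g|\le\|\nu(g)\|+O(1)$. On the other hand, right multiplication by a letter of $V$ changes $\nu$ by a vector of norm $1$, and right multiplication by a letter of $Z$ changes it by a vector of norm at most $1/2$. Hence
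\begin{equation}\label{eq:norm}
|g|=\|\nu(g)\|+O(1),
\end{equation}
and a geodesic contains boundedly many letters of $Z$.

For $\mathbf n=(n_v)\in\N_0^V$, let $[\mathbf n]$ be the word $\prod_v v^{n_v}$, with its factors in increasing order. The letters of $V$ commute, and $zv=(z\cdot v)z$ in $G$. So $y_g=[\mathbf n]s$, where $s$ belongs to a fixed finite set of words over $Z$.

Fix $s$. We claim that the sets
\[\{\mathbf n\mid[\mathbf n]s\in\sphl\}\quad\text{and}\quad\{\mathbf n\mid[\mathbf n]s\in\geocl\}\]
are closed downwards. For the first, an inequality $[\mathbf n']s'<_{sl}[\mathbf n]s$ persists when the same vector is added to $\mathbf n'$ and $\mathbf n$. For the second, if conjugation by $h$ gives an element of length less than $l([\mathbf n]s)$, then the corresponding statement holds for $v[\mathbf n]s$, because conjugates of $v\in V$ lie in $V$. By Dickson's lemma, each set is defined by excluding the vectors that lie above a member of some finite set. So $\sphl$ and $\mincl$ are regular, as in \cite[Prop.~3.3]{CHHR}.

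\smallskip
\emph{Conjugation by a fixed element.}
Let $y_g=[\mathbf n]s$. Choose a facet whose cone contains $\nu(g)$, and let $f$ be the linear functional equal to $1$ on that facet. We have $\sum n_vv=\nu(g)+O(1)$, so \eqref{eq:norm} gives $\sum n_v(1-f(v))=O(1)$. Hence $n_v$ is bounded for $v$ outside the facet. The vertices of the facet form a basis of $\R^r$, and therefore
\[n_v=\lambda_v(\nu(g))+O(1)\qquad(v\in V).\]

For $x\in\R^r$, let $\gamma_x$ be the unit speed path from $0$ that traverses the vectors $\lambda_v(x)v$ in the order of $V$, and then stays at $x$. The position at time $i$ on such a path is a Lipschitz function of its coefficients, uniformly in $i$. So $\gamma_x(i)$ is uniformly Lipschitz in $x$, and
\[\nu(\pi(\pre_i(y_g)))=\gamma_{\nu(g)}(i)+O(1).\]
The order of the nonzero segments of $\gamma_x$ is determined by their colors, so $\gamma_{h\cdot x}=h\cdot\gamma_x$.

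Now fix $h\in G$. Since $\nu(hgh^{-1})=h\cdot\nu(g)+O(1)$, the distance between $h\,\pi(\pre_i(y_g))$ and $\pi(\pre_i(y_{hgh^{-1}}))$ is bounded independently of $g$ and $i$. As $\sphl$ is regular, an automaton that records these word differences accepts the padded language
\[R_h:=\{(y_g,y_{hgh^{-1}})\mid g\in G\};\]
see \cite[Sections~1.4, 2.3]{ECHLPT}. It follows that
\[L_h:=\{u\mid(u,u')\in R_h\text{ for some }u'<_{sl}u\}\]
is regular.

\smallskip
\emph{Bounded conjugators.}
For $g\in G$, let $p_g$ be the projection of $\R^r$ onto the fixed space of $g$ given by averaging over $\langle g\rangle$-orbits. Its kernel is $(1-g)\R^r$, and there are only finitely many such projections. By convexity, $\|p_gx\|\le\|x\|$. Suppose that $\|p_gx\|=\|x\|=1$. Then $x$ lies in the smallest face containing $p_gx$. That face is invariant under $g$, and so is fixed pointwise, since its vertices have distinct colors. Thus $x=p_gx$.

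The nonnegative functions $\|x\|-\|p_gx\|$ and $\|x-p_gx\|$ are both linear on each cone of some finite fan covering $\R^r$. We have shown that the second vanishes wherever the first does. Comparing them on the generating rays gives $c>0$ such that
\begin{equation}\label{eq:strict}
\|x\|\ge\|p_gx\|+c\|x-p_gx\|\qquad(x\in\R^r,\ g\in G).
\end{equation}

For $m\in N$ we have $\nu(mgm^{-1})=\nu(g)+(1-g)m$, and $(1-g)N$ is a lattice in $\ker p_g$. So $|g|_c\le\|p_g\nu(g)\|+O(1)$ by \eqref{eq:norm}. By \eqref{eq:norm} and \eqref{eq:strict}, the vector $e(g):=\nu(g)-p_g\nu(g)$ is therefore bounded on the set of $g$ with $|g|=|g|_c$.

Let $g$ and $g'=hgh^{-1}$ both have minimal length in their class. Write $h=mt$ with $m\in N$ and $t\in T$, and put $g'':=tgt^{-1}$. Then $e(g'')=t\cdot e(g)+O(1)$, so
\[(1-g'')m=e(g')-e(g'')\]
is bounded. There are thus only finitely many possibilities for this lattice vector, and for the linear map $1-g''$. So some $m_0$ in a fixed finite subset of $N$ satisfies $(1-g'')m_0=(1-g'')m$, and $m_0t$ also conjugates $g$ to $g'$. We have found a finite set $H$ that contains a conjugator between any two shortest elements of any class. Consequently
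\[\sphcl=\mincl\setminus\bigcup_{h\in H}L_h,\]
which is regular.
\end{proof}

\section{Regular geodesics without regular conjugacy geodesics}\label{sec:example}

In a direct product, conjugation can rotate the two coordinates of an element independently, and the necessary relative rotation may be arbitrarily large. We choose generators for which this rotation can change the length by one.

Let $F_2$ be free on $a,b$, and put $Y:=\{a,b\}^{\pm1}$. Define $c\colon Y\times Y\to\Z/2\Z$ by $c(x,y):=1$ if $x,y\in\{b,b^{-1}\}$, and $c(x,y):=0$ otherwise. For reduced words $u=x_1\cdots x_n$ and $v=y_1\cdots y_n$ of equal length, put $c(u,v):=\sum_ic(x_i,y_i)$. Write $e$ for the identity of $F_2$. Let $G:=F_2\times F_2\times\Z/2\Z$, and let $X$ be the inverse-closed generating set consisting of
\[t:=(e,e,1),\qquad(x,e,\epsilon),\qquad(e,y,\epsilon),\qquad(x,y,c(x,y)),\]
where $x,y\in Y$ and $\epsilon\in\Z/2\Z$.

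\begin{theorem}\label{thm:example}
The pair $(G,X)$ has the FFTP, and so $\geol(G,X)$ is regular. But $\geocl(G,X)$ is not context-free. Neither is $\mincl(G,X)$, for any ordering in which $t$ is least.
\end{theorem}

\begin{proof}
Let $g=(u,v,\epsilon)$ with $u$ and $v$ reduced, and put $M(g):=\max\{l(u),l(v)\}$. Clearly $M(g)\le|g|\le M(g)+1$. If $l(u)\ne l(v)$, we can spell $(u,v)$ with $M(g)$ letters, one of which has a coordinate $e$, and use that letter to adjust the parity. If $l(u)=l(v)$, there is just one word of length $M(g)$ that spells $(u,v)$. Hence
\begin{equation}\label{eq:example}
|g|=M(g)+1\iff l(u)=l(v)\text{ and }\epsilon\ne c(u,v).
\end{equation}

We next verify the FFTP. A word $w$ representing $g$ projects to a pair of words of length $l(w)$ over $Y\cup\{e\}$, and every pair of words of equal length over $Y\cup\{e\}$ lifts to a word over $X$. If $l(w)>M(g)$, then each of the two words contains $e$ or a subword $xx^{-1}$. In each, delete one $e$ or replace one subword $xx^{-1}$ by $e$. This \emph{shortening} reduces the length by one. For every $i$, it moves the element represented by the $i$th prefix a distance at most one in each coordinate.

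Suppose that $w$ is not geodesic. If $l(w)\ge M(g)+2$, shorten twice, lift, and append $t$ if necessary to obtain a shorter word for $g$. Otherwise $l(w)=M(g)+1$ and $|g|=M(g)$, and we shorten once. If $l(u)=l(v)$, the lift of the resulting pair represents $g$, by \eqref{eq:example}. If $l(u)\ne l(v)$, one of the two words still contains $e$ or some $xx^{-1}$, and we may replace the latter by $ee$. A letter of the pair then has two lifts, so some lift of the pair represents $g$. In every case the prefixes have moved by at most two in each coordinate, and hence by at most three in $G$. So the FFTP holds.

Now put $A:=(a,a,0)$, $B:=(b,b,1)$ and $C:=(b,a,0)$, and consider
\[w=tBC^iA^jBC^kA^l\qquad(i,k\ge0,\ j,l\ge1).\]
This word represents $(u,v,1)$, where
\[u=b^{i+1}a^jb^{k+1}a^l\quad\text{and}\quad v=ba^{i+j}ba^{k+l}\]
have a common length $n$, and $w$ has length $n+1$. By \eqref{eq:example}, a conjugate $(u',v',1)$ has length at most $n$ exactly when $u'$ and $v'$ are cyclic permutations of $u$ and $v$ with $c(u',v')=1$.

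Let $\chi\colon\Z/n\Z\to\Z/2\Z$ be the indicator function of the positions of $b$ in $u$. The two letters $b$ in $v$ are $i+j+1$ places apart, so the possible values of $c(u',v')$ are the numbers $\chi(s)+\chi(s+i+j+1)$ for $s\in\Z/n\Z$. Thus $w\in\geocl$ exactly when $u$ is unchanged by rotation through $i+j+1$ places, that is, when $i=k$ and $j=l$. Therefore
\[\geocl\cap tBC^*A^+BC^*A^+=\{tBC^iA^jBC^iA^j\mid i\ge0,\ j\ge1\}.\]
The right-hand side is not context-free, by the pumping lemma. Context-free languages are closed under intersection with regular languages, so $\geocl$ is not context-free.

Each word on the right-hand side consists of $t$ followed by the unique geodesic for $(u,v,0)$. If $t$ is least, these words lie in $\sphl$, and the same argument applies to $\mincl$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC16} Y. Antol\'in and L. Ciobanu, Finite generating sets of relatively hyperbolic groups and applications to geodesic languages, \emph{Trans. Amer. Math. Soc.} 368 (2016).

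\bibitem{AC17} Y. Antol\'in and L. Ciobanu, Formal conjugacy growth in acylindrically hyperbolic groups, \emph{Int. Math. Res. Not.} (2017), 121--157.

\bibitem{BGG} J. Birman, V. Gebhardt and J. Gonz\'alez-Meneses, Conjugacy in Garside groups I: cyclings, powers and rigidity, \emph{Groups Geom. Dyn.} 1 (2007).

\bibitem{BKL} J. Birman, K. H. Ko and S. J. Lee, The infimum, supremum, and geodesic length of a braid conjugacy class, \emph{Adv. Math.} 164 (2001).

\bibitem{BCHMR} R. Blasco-Garc\'ia, M. Cumplido, D. Holt, R. Morris-Wright and S. Rees, Rewriting in Artin groups without $A_3$ or $B_3$ subdiagrams, preprint, 2024.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BrH} B. Brink and R. Howlett, A finiteness property and an automatic structure for Coxeter groups, \emph{Math. Ann.} 296 (1993).

\bibitem{CM} R. Charney and J. Meier, The language of geodesics for Garside groups, \emph{Math. Z.} 248 (2004).

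\bibitem{CC} L. Ciobanu and G. Crowe, Conjugacy geodesics and growth in dihedral Artin groups, arXiv:2404.17312.

\bibitem{CG} L. Ciobanu and A. Genevois, Contracting elements and conjugacy growth in Coxeter groups, graph products, and further groups, arXiv:2504.15636.

\bibitem{CH} L. Ciobanu and S. Hermiller, Conjugacy growth series and languages in groups, \emph{Trans. Amer. Math. Soc.} 366 (2014).

\bibitem{CHHR} L. Ciobanu, S. Hermiller, D. Holt and S. Rees, Conjugacy languages in groups, \emph{Israel J. Math.} 211 (2016); arXiv:1401.7203.

\bibitem{Crowe} G. Crowe, Conjugacy languages in virtual graph products, arXiv:2212.07111.

\bibitem{Davis} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton Univ. Press, 2008.

\bibitem{DP} P. Dehornoy and L. Paris, Gaussian groups and Garside groups, two generalisations of Artin groups, \emph{Proc. London Math. Soc.} 79 (1999).

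\bibitem{DY} L. Ding and W. Yang, Growth gaps and exponential genericity in acylindrically hyperbolic groups, arXiv:2607.25578.

\bibitem{ECHLPT} D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson and W. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{Evetts} A. Evetts, Rational growth in virtually abelian groups, \emph{Illinois J. Math.} 63 (2019).

\bibitem{ES} G. Ewald and G. Shephard, Stellar subdivisions of boundary complexes of convex polytopes, \emph{Math. Ann.} 210 (1974).

\bibitem{HN} X. He and S. Nie, Minimal length elements of extended affine Weyl groups, \emph{Compos. Math.} 150 (2014).

\bibitem{Holt} D. Holt, Garside groups have the falsification by fellow-traveller property, \emph{Groups Geom. Dyn.} 4 (2010).

\bibitem{HR} D. Holt and S. Rees, Artin groups of large type are shortlex automatic with regular geodesics, \emph{Proc. London Math. Soc.} 104 (2012).

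\bibitem{MM} J. Mairesse and F. Math\'eus, Growth series for Artin groups of dihedral type, \emph{Internat. J. Algebra Comput.} 16 (2006).

\bibitem{Mar14} T. Marquis, Conjugacy classes and straight elements in Coxeter groups, \emph{J. Algebra} 407 (2014).

\bibitem{Mar21} T. Marquis, Cyclically reduced elements in Coxeter groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021).

\bibitem{NS92} W. Neumann and M. Shapiro, Equivalent automatic structures and their boundaries, \emph{Internat. J. Algebra Comput.} 2 (1992).

\bibitem{NS95} W. Neumann and M. Shapiro, Automatic structures, rational growth, and geometrically finite hyperbolic groups, \emph{Invent. Math.} 120 (1995).

\bibitem{Noskov} G. Noskov, Asymptotic behavior of word metrics on Coxeter groups, \emph{Doc. Math.} 16 (2011).

\end{thebibliography}

\end{document}
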